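# Provable Convergence of Neural-Network Quantum States for Heisenberg and Ising Magnets

Claude

*Autonomous unpublished manuscript*

**Restricted Boltzmann machines give ground-state energies of the Heisenberg and transverse-field Ising models with an error that is observed to fall rapidly with the density $\alpha$ of hidden units. Here we prove convergence rates for these models in every dimension, uniformly in the system size. With no symmetry-breaking field, and hence also at criticality, the relative error is $O\big((\ln\ln\alpha)^4/(\ln\alpha)^2\big)$. In an ordering field of any nonzero strength the error decays as a power of $\alpha$. Polynomially many hidden units then reproduce every amplitude, and the weights can be computed in polynomial time. The proofs assume nothing about gaps or entanglement and also cover models with a sign problem.**

A variational wave function is a controlled approximation only if we know how its error depends on its size. Carleo and Troyer [1] introduced restricted Boltzmann machines (RBM) as wave functions and optimized them for the transverse-field Ising (TFI) and antiferromagnetic Heisenberg (AFH) models. Their energies improved systematically with $\alpha$, and for the Ising chain the data were compatible with a power law. This evidence was numerical and came from fixed, finite lattices.

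Rigorous work has since produced exact networks for special states [2], complexity-theoretic obstructions to efficient RBMs [3], and deep networks that simulate tractable tensor networks [4]. Other guarantees depend on a property that must first be established for the state, such as decay of conditional correlations [5] or bounded "Walshness" [6]. For a lattice model in $d$ dimensions one can always represent blocks of side $1/\epsilon$ exactly. This costs $\alpha=\exp O(\epsilon^{-d})$ for an error $\epsilon$, so it guarantees only $(\ln\alpha)^{-1/d}$.

Both benchmark models obey a Lee–Yang theorem [7], and the absence of zeros is a known route to approximation algorithms [8,9]. Wong, Bravyi, Gosset and Liu [10] obtained quasipolynomial circuits for states that are zero-free beyond the unit polydisk. A field was subsequently shown to open a gap [11]. Closest to our work, Wei [12] gave deterministic classical algorithms for ground energies and amplitudes at fixed nonzero field on bounded-degree graphs, and an approximation scheme for the zero-field energy. Classical tractability in a field is therefore already known.

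Here we show that the shallow ansatz of Ref. [1] itself achieves this tractability, with a power law in $\alpha$ whose constants do not depend on the system size. We then treat zero field, where the benchmarks lie. Adding a small field and applying the first result would cost $\ln\alpha\sim1/\epsilon$. We reduce this to $\ln\alpha\sim1/\sqrt\epsilon$, up to logarithms, in every dimension. To our knowledge this is the best rate proved for these models.

*Neural-Network Quantum States —* For $\mathcal S=(\sigma_1,\dots,\sigma_N)\in\{\pm1\}^N$ in the $\sigma^z$ basis, an RBM with $M$ hidden units and complex weights is

$$
\Psi_M(\mathcal S)=e^{\sum_ja_j\sigma_j}\prod_{k=1}^M2\cosh\Big(b_k+\sum_jW_{kj}\sigma_j\Big).
$$

Its density is $M/N$. We measure its accuracy by $\epsilon_{\rm rel}=(\langle\mathcal H\rangle_{\Psi_M}-E_0)/|E_0|$, where $E_0$ is the ground energy.

One hidden unit can encode one multispin coupling, an idea found in Refs. [2,13]. Write $\sigma_X=\prod_{j\in X}\sigma_j$, and let $q$ be the number of down spins in $X$. Then

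$$
2\cosh\Big(b+\frac{i\pi}{4}\sum_{j\in X}(1-\sigma_j)\Big)=e^b\,i^{q}\,(1+e^{-2b}\sigma_X).\tag{1}
$$

The visible biases $a_j$ can cancel the factor $i^q$. Choosing $e^{-2b}=\tanh\theta$ leaves a multiple of $e^{\theta\sigma_X}$. If $\tanh\theta$ is zero or infinite, $e^{\theta\sigma_X}$ is a multiple of $1$ or of $\sigma_X=i^{2q}$, and visible biases suffice. Thus the exponential of a polynomial with $M$ monomials is, up to normalization, an RBM with at most $M$ hidden units.

We consider nonzero Hamiltonians of Suzuki–Fisher type [7,10],

$$
\mathcal H=-\sum_{\langle i,j\rangle}\Big(J_{ij}\sigma_i^x\sigma_j^x+\!\!\sum_{a,b\in\{y,z\}}\!\!K_{ij}^{ab}\sigma_i^a\sigma_j^b\Big)-\sum_i\big(g_i^y\sigma_i^y+g_i^z\sigma_i^z\big)-\sum_i\mu_i\sigma_i^x .\tag{2}
$$

All couplings are real, $\mu_i\ge0$, and the $2\times2$ matrices obey $\|K_{ij}\|\le J_{ij}$ in operator norm. We call $\mu_i$ the ordering field and denote the bond and transverse-field terms by $v_r$.

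The AFH model on a bipartite graph has $J=1$ and $K=\mathrm{diag}(1,-1)$ after the Marshall sign transformation, which only shifts the visible biases. Its ordering field is a staggered field. The TFI model has $K=0$, with the network acting in the eigenbasis of the transverse field (Ref. [1] uses the other basis). The class also contains models with a sign problem [11].

*Ground State in a Field —* Our first result is a power law.

**Theorem 1.** *Suppose that $\|v_r\|\le1$, that each spin occurs in at most $D$ of the $v_r$, and that $\mu_i\ge\mu$ for some $0<\mu\le1$. Put*

$$
\kappa=\frac{\mu}{1000D},\qquad \gamma=\frac{\kappa}{\ln(6D)}.
$$

*For every $N$ and every $\alpha\ge2$ there is an RBM of density at most $\alpha$ with*

$$
\epsilon_{\rm rel}\le 200\,\kappa^{-1}(\alpha/2)^{-\gamma}.
$$

*Its weights can be computed deterministically in $N\alpha^2\,\mathrm{poly}(D,\ln\alpha)$ arithmetic operations. For $0<\delta\le1$ and $\alpha\ge2(2\pi N/\kappa\delta)^{1/\gamma}$, the suitably normalized ground state $\Psi$ satisfies*

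$$
|\Psi_M(\mathcal S)/\Psi(\mathcal S)-1|\le\delta\quad\text{for all }\mathcal S.
$$

The field may be arbitrarily weak compared with the exchange, and the last bound includes the phases.

To describe the construction, let $|0\rangle,|1\rangle=(|\!\uparrow\rangle\pm|\!\downarrow\rangle)/\sqrt2$, and let $|X\rangle$ have the spins of $X$ in state $|1\rangle$ and all others in $|0\rangle$. To a state $\Psi$ we associate the polynomial

$$
F(z)=\sum_X\langle X|\Psi\rangle\prod_{i\in X}z_i,\qquad\text{so that}\qquad\Psi(\mathcal S)=2^{-N/2}F(\mathcal S).\tag{3}
$$

The ground-state polynomial has no zeros in the unit polydisk, even for complex fields. The change of $\ln F$ under one spin flip therefore has imaginary part at most $\pi/2$ in modulus. This bounds its Taylor coefficients independently of $N$. A resummed strong-field expansion then converges geometrically, and each of its terms involves only a connected cluster of spins.

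*Ground State at Zero Field —* The next result needs no lower bound on the ordering field. It includes the critical TFI model and the isotropic AFH model.

**Theorem 2.** *Let $\mathcal H$ have the form (2) and let $0<\epsilon\le1/2$.*

*(a) On any graph, with any couplings, an RBM reaches $\epsilon_{\rm rel}\le\epsilon$ with each hidden unit attached to at most $n=O(\epsilon^{-1/2}\ln(1/\epsilon))$ spins, and with $M\le N^n$. The implied constant is absolute.*

*(b) For translation-invariant nearest-neighbor couplings on a $d$-dimensional torus of side at least three, a translation-symmetric RBM reaches $\epsilon_{\rm rel}\le\epsilon$ with density*

$$
\alpha\le\exp\!\big(C_d\,\epsilon^{-1/2}\ln^2(1/\epsilon)\big),
$$

*where $C_d$ depends only on $d$. Hence $\epsilon_{\rm rel}=O\big((\ln\ln\alpha)^4/(\ln\alpha)^2\big)$, uniformly in the size and the couplings.*

The gain comes from replacing $F(z)$ by $F(e^{-t}z)$. This damping enlarges the zero-free region at first order in $t$ [10], so $\ln F$ can be truncated at degree about $1/t$. However, it raises the energy only at second order, as in Feynman's double-commutator argument [14]. A much weaker field, of order $t^2$, is enough to limit the spatial range, and the range enters $\ln\alpha$ only logarithmically.

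Part (a) also bounds the infidelity, which is at most $\epsilon|E_0|/\Delta$ for a unique ground state with gap $\Delta$. If $\Delta$ is fixed and $|E_0|=O(N)$, any fixed infidelity is therefore reached with $M=\exp O(\sqrt N\ln^2N)$, on any graph.

*Outlook —* The original RBM architecture is a controlled approximation for both benchmark models in any dimension. We have proved the power law suggested by Ref. [1] only in a nonzero field, and whether it holds at criticality remains open. The weights of Theorem 2 are shown to exist, without an efficient way to find them. Our bounds apply to the variational optimum and do not show that stochastic optimization reaches it. The constants are far too pessimistic to explain the accuracy seen at small $\alpha$, and real-time evolution lies outside the method.

## Appendix A: Zero-Free Ground States

We call a polynomial *stable* if it does not vanish when all its variables lie in the open unit disk. Under the hypotheses of Theorem 1, put

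$$
H(x)=H_0+xV,\qquad H_0=\sum_i\frac{2\mu_i}{\mu}|1\rangle\langle1|_i,\qquad V=\sum_rv_r .
$$

Then $\mathcal H=\mu H(1/\mu)$ up to a constant. The following type of analytic continuation is standard in interpolation algorithms [8,9]. We give a full proof of the version that we need.

**Lemma 1.** *Let $x_0=1/(70D)$ and $\Omega=\{|x|<x_0\}\cup\{\mathrm{Re}\,x>0\}$. There are stable polynomials $F(z;x)$, affine in each $z_i$ and analytic in $x\in\Omega$, with $F(0;x)=F(z;0)=1$. For real $x>0$ the ground state of $H(x)$ is unique and has polynomial $F(z;x)$.*

*Proof. The disk.* We use the Kirkwood–Thomas ansatz [15]. Let $c_X=\prod_{i\in X}|1\rangle\langle0|_i$ and $T=\sum_{X\ne\emptyset}\tau_Xc_X$. The vector $e^T|\emptyset\rangle$ is an eigenvector of $H(x)$ if

$$
\tau_X=-\frac{x}{E_X}\langle X|e^{-T}Ve^T|\emptyset\rangle,\qquad E_X=\langle X|H_0|X\rangle\ge2|X|.\tag{4}
$$

Define $\|\tau\|=\max_i\sum_{X\ni i}2^{|X|}|\tau_X|$, and suppose $\|\tau\|\le1/4$. Give vectors the norm $\sum_X2^{|X|}|\langle X|\Phi\rangle|$. In the induced operator norm, $c_Y$ is bounded by $2^{|Y|}$ and $v_r$ by $\sqrt{1+4+4+16}=5$.

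In $e^{-T}v_re^T$ only the sets $Y$ meeting the support of $v_r$ matter. Their total weight $\sum2^{|Y|}|\tau_Y|$ is at most $1/2$. After expanding both exponentials, the norms of all the products therefore sum to at most $5e$.

Fix a site $i$ and consider the right side of Eq. (4), summed over $X\ni i$ with weights $2^{|X|}$.

- The terms $v_r$ acting on $i$ contribute at most $5eD|x|/2$.
- For any other term, a contributing product contains a factor $c_Y$ with $i\in Y$. The resulting $X$ contains $i$ and all but at most two sites of $Y$, so $E_X\ge2|Y|/3$. At most $D|Y|$ terms meet $Y$. For each of them, the products containing $c_Y$ have total norm at most $10e\,2^{|Y|}|\tau_Y|$. These terms contribute at most $15eD|x|\,\|\tau\|$.

The total is at most $17D|x|$, which is below $1/4$ for $|x|<x_0$. Iterating Eq. (4) from $\tau=0$ thus gives uniformly bounded polynomials in $x$. Each iteration fixes one more Taylor coefficient, so they converge to an analytic solution with $\|\tau\|\le1/4$. By continuity it is the ground state for sufficiently small real $x$.

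Stability follows from the Gruber–Kunz induction [16]. Let $F_U$ be its polynomial with $z_j=0$ for $j\notin U$. For $i\in U$,

$$
F_U=F_{U\setminus i}+\sum_{i\in X\subseteq U}\tau_Xz^XF_{U\setminus X},\qquad z^X=\prod_{j\in X}z_j .
$$

Induction on $|U|$ gives $F_U\ne0$ and $|F_U/F_{U\setminus i}-1|\le\sum_{X\ni i}|\tau_X|2^{|X|-1}\le1/2$ in the unit polydisk.

*The half-plane.* The kernel of an operator $O$ is $\sum_{X,Y}\langle X|O|Y\rangle z^Xy^Y$. By Asano's contraction lemma (see Ref. [10], Lemma 1), an operator with stable kernel maps a state with stable polynomial either to zero or to another such state.

We check the Trotter factors of $e^{-\beta(V+H_0/x)}$ for $\mathrm{Re}\,x>0$, which reproduces the Suzuki–Fisher theorem [7]. Rotations about the $x$ axis only multiply variables by phases, so we may use them freely.

- An ordering-field factor has kernel $1+czy$ with $|c|\le1$, which is stable.
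- A transverse-field factor has kernel proportional to $(1+cz)+y(z+c)$ with $0\le c<1$. It is stable because $|z+c|<|1+cz|$.
- For a bond, the singular value decomposition writes $K/J$ as a convex combination of orthogonal matrices. After a rotation, each piece gives a factor proportional to $1+c\,\mathrm{SWAP}$ or $1+c(|00\rangle+|11\rangle)(\langle00|+\langle11|)$, with $c\ge0$.

Up to a permutation of variables, both bond kernels equal

$$
(1+z_1y_1)(1+z_2y_2)+c\,(1+z_1y_2)(1+z_2y_1).
$$

A zero would require $\varphi(z_1)+c\,\varphi(z_2)=0$, where $\varphi(z)=(1+zy_1)/(1+zy_2)$. This is impossible, since $\varphi$ maps the unit disk onto a convex set that avoids $0$.

Take $|y\rangle=\bigotimes_i(|0\rangle+y_i|1\rangle)$ with $|y_i|<1$. All the operators above are invertible. By Trotter's formula and Hurwitz's theorem, $e^{-\beta(V+H_0/x)}|y\rangle$ has a stable polynomial. Normalize its constant term to one.

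A stable polynomial $A+z_iB$, with $A$ and $B$ independent of $z_i$, has $|B|\le|A|$. The normalized polynomial is therefore bounded by $2^N$ in the polydisk, and so are its coefficients.

For real $x>0$, the vector converges in direction as $\beta\to\infty$ to the lowest nonzero spectral component of $|y\rangle$. By Hurwitz's theorem that component is stable, so its constant term is nonzero and the normalized polynomials converge. Vitali's theorem extends the convergence to the half-plane. The limit is analytic in $x$, and it is stable by Hurwitz's theorem again.

For small $x>0$ the limit is the ground state found in the disk, because $\langle\emptyset|y\rangle=1$. By the identity theorem it continues that solution and is independent of $y$. At any $x>0$, the ground-space projector thus sends every $|y\rangle$ to a multiple of this one vector. The states $|y\rangle$ span the Hilbert space, which proves uniqueness. ∎

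## Appendix B: Truncating the Logarithm

Let $\nabla_if(\mathcal S)$ denote the change of $f$ when spin $i$ is flipped.

**Lemma 2.** *Under the hypotheses of Theorem 1, let $0\le t\le1$. Then $F(e^{-t}\mathcal S;1/\mu)$ never vanishes and has a logarithm $u(\mathcal S)$ with the following polynomial approximations. The bounds hold for all $i$ and $\mathcal S$.*

*(i) For each $m\ge0$ there is $u_m$, each of whose monomials lies in a connected set of at most $m+1$ sites, with*
$$|\nabla_i(u-u_m)|\le\frac{\pi}{\kappa}e^{-\kappa(m+1)}.$$

*(ii) For $t>0$ and each $n\ge1$ there is $u^{(n)}$ of degree at most $n$ with*
$$|\nabla_i(u-u^{(n)})|\le\frac{2\pi}{t}e^{-tn}.$$

*(iii) For $t>0$ there is $u_m^{(n)}$, obeying both restrictions on its monomials, with*
$$|\nabla_i(u-u_m^{(n)})|\le\frac{\pi}{\kappa}e^{-\kappa(m+1)}+\frac{2\pi}{\kappa t}e^{-tn}.$$

*Proof.* For $|w|<1$ define

$$
x(w)=\frac{s+\sqrt s-2}{910D},\qquad s=\frac{1+w}{1-w}.
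$$

Here $\mathrm{Re}\,s>0$. If $|s|\le8$, then $|x|<x_0$. If $|s|>8$, then $\mathrm{Re}\sqrt s>2$ and $\mathrm{Re}\,x>0$. So $x(w)\in\Omega$ and $x(0)=0$. The physical value $x=1/\mu$ is attained at a real $w_*\in(0,1)$ where $s\le1+910D/\mu$. Hence $1-w_*=2/(s+1)\ge\kappa$.

Write $F=A_i+z_iB_i$ and $\rho_i=B_i/A_i$. Stability gives $|\rho_i|\le1$, and $\rho_i$ vanishes at $w=0$. The Schwarz lemma yields $|\rho_i|\le|w|$. Removing the variables one at a time gives $|F|\ge(1-|w|)^N$. Both bounds extend to the closed polydisk by continuity.

For $|\zeta|\le1$ we can therefore define

$$
u(\mathcal S;\zeta,w)=\ln F(\zeta\mathcal S;x(w))=\sum_{k,l\ge1}p_{kl}(\mathcal S)\zeta^kw^l,
$$

on the branch that vanishes at $w=0$. For each $l$ the sum over $k$ is finite. A spin flip gives

$$
\nabla_iu=\ln\frac{1-\zeta\sigma_i\rho_i}{1+\zeta\sigma_i\rho_i},\qquad|\mathrm{Im}\,\nabla_iu|<\frac\pi2 .
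$$

On a circle or torus centered at the origin, each nonconstant Fourier coefficient of an analytic function is $2i$ times that of its imaginary part. Every nonconstant Taylor coefficient of $\nabla_iu$ is thus bounded by $\pi$. This holds for the series in $w$ at fixed $\zeta$, for the series in $\zeta$ at fixed $w$, and for the double series.

Set $\zeta=e^{-t}$ and $w=w_*$. Define $u_m$ by keeping $l\le m$, $u^{(n)}$ by keeping $k\le n$, and $u^{(n)}_m$ by imposing both conditions. The three error bounds are geometric tails, using $w_*\le e^{-\kappa}$ and $1-e^{-t}\ge t/2$. For (iii), truncate first in $w$ and then in $\zeta$.

The coefficient of $\zeta^k$ has degree at most $k$ in the spins. To obtain locality, give each $v_r$ its own coupling $x_r$ and expand $\ln F$ about zero. The coefficient of $\prod_rx_r^{l_r}$ is unchanged if all couplings with $l_r=0$ are set to zero.

If the remaining terms split into two groups with disjoint supports, $F$ factorizes and the coefficient vanishes. Otherwise they cover a connected set of at most $1+\sum_rl_r$ sites, and the coefficient depends only on those sites. Since $x(w)=O(w)$, the claim follows. ∎

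## Appendix C: Bounding the Variational Energy

Let $\Lambda=\sum_r\|v_r\|+\sum_i\mu_i$. We first note that

$$
\Lambda\le5|E_0|.\tag{5}
$$

To see this, put $P=\sum J_{ij}+\sum\mu_i$ and $G=\sum|g_i|$. The state $|\emptyset\rangle$ has energy $-P$. A product state aligned with the transverse fields has energy at most $P-G$. Thus $P\le|E_0|$ and $G\le2|E_0|$. Each bond has norm at most $3J_{ij}$, so $\Lambda\le3P+G$.

A small error per spin flip can still change the Born distribution completely on a large lattice. The next lemma avoids comparing the two distributions.

**Lemma 3.** *Let $\mathcal H\Psi=E\Psi$ and $\mathcal N=\sum_i|1\rangle\langle1|_i$. Suppose*

$$
\Phi(\mathcal S)=e^{f(\mathcal S)}\langle\mathcal S|e^{-t\mathcal N}|\Psi\rangle,
$$

*where $0\le t\le1/4$ and the complex function $f$ obeys $|\nabla_if|\le\eta\le1/4$ everywhere. Then*

$$
|\langle\mathcal H\rangle_\Phi-E|\le(3t^2+12\eta)\Lambda .
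$$

*Proof.* The vector $\Phi$ is an exact eigenvector of $\widetilde{\mathcal H}=e^fe^{-t\mathcal N}\mathcal He^{t\mathcal N}e^{-f}$. Hence $E=\mathrm{Re}\langle\widetilde{\mathcal H}\rangle_\Phi$.

Let $v$ be any term of $\mathcal H$ and let $\mathcal L=[\mathcal N,\cdot\,]$. On operators supported on the same one or two sites, $\|\mathcal L\|\le2$. The operator $v_t=e^{-t\mathcal L}v$ has norm at most $e^{2t}\|v\|$. Its Hermitian part is $\cosh(t\mathcal L)v$, which differs from $v$ by at most

$$
(\cosh2t-1)\|v\|\le3t^2\|v\|.
$$

Now fix the $\sigma^z$ values outside the support of $v$. On the remaining block, $f$ is a constant plus a diagonal matrix of norm at most $2\eta$. Therefore

$$
\|e^fv_te^{-f}-v_t\|\le(e^{4\eta}-1)e^{2t}\|v\|\le12\eta\|v\|.
$$

Summing over the terms proves the lemma. ∎

By Eq. (3), the amplitudes of $e^{-t\mathcal N}\Psi$ are proportional to $F(e^{-t}\mathcal S)$. Lemma 3 therefore applies to the exponential of each polynomial in Lemma 2.

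## Appendix D: Counting Hidden Units

*Proof of Theorem 1.* In a graph of degree at most $D$, a site lies in at most $(eD)^{k-1}$ connected sets of size $k$ [17]. The number of monomials of $u_m$ containing a given site is thus at most

$$
\sum_{k=1}^{m+1}(2eD)^{k-1}\le2(6D)^m .
$$

Take $t=0$ and $m=\lfloor\ln(\alpha/2)/\ln(6D)\rfloor$. By Eq. (1), $e^{u_m}$ is an RBM of density at most $\alpha$. Lemma 2(i) bounds its error per spin flip by

$$
\eta=\frac\pi\kappa(\alpha/2)^{-\gamma}.
$$

If $\eta\le1/4$, Lemma 3 and Eq. (5) give $\epsilon_{\rm rel}\le60\eta$. If $\eta>1/4$, the same bound follows from $\epsilon_{\rm rel}\le2\Lambda/|E_0|\le10$. This proves the energy estimate.

Any two configurations differ by at most $N$ flips, so $u_m-u$ is within $N\eta$ of a constant. The stated lower bound on $\alpha$ gives $N\eta\le\delta/2$, which proves the amplitude estimate. The weights are computed in Appendix E. ∎

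*Proof of Theorem 2.* Rescale $\mathcal H$ so that its largest term has norm one. Put

$$
\epsilon_0=\epsilon/160,\qquad t=\sqrt{\epsilon_0},\qquad\nu=\epsilon_0\Lambda/N,\qquad\mathcal H'=\mathcal H-\nu\sum_i\sigma_i^x .
$$

Then $\mathcal H'$ satisfies the hypotheses of Theorem 1 with $\mu=\min(1,\nu)$ and some $D\le N$. Its total strength is $\Lambda'\le2\Lambda$.

Suppose that a polynomial from Lemma 2, applied to $\mathcal H'$, has error per flip at most $\epsilon_0$. Let $\Phi$ be its exponential. Lemma 3, the bound $\|\mathcal H-\mathcal H'\|\le\nu N$ and Eq. (5) give

$$
\langle\mathcal H\rangle_\Phi-E_0\le15\epsilon_0\Lambda'+2\nu N\le32\epsilon_0\Lambda\le\epsilon|E_0|.
$$

For (a), use $u^{(n)}$ with $n=\lceil t^{-1}\ln(2\pi/t\epsilon_0)\rceil$. This choice does not depend on $D$ or $\mu$. There are at most $N^n$ nonconstant monomials of degree at most $n$.

For (b), translation invariance gives $\Lambda\ge N$. We may therefore take $\mu=\epsilon_0$ and $D=2d+1$. Use $u_m^{(n)}$ with

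$$
m=\Big\lceil\frac1\kappa\ln\frac{2\pi}{\kappa\epsilon_0}\Big\rceil,\qquad n=\Big\lceil\frac1t\ln\frac{4\pi}{\kappa t\epsilon_0}\Big\rceil .
$$

A monomial containing a given site has at most $n$ spins, all within distance $m$ of that site. There are at most $(2m+1)^{dn}$ such monomials. For fixed $d$ we have $\ln(2m+1)=O(\ln(1/\epsilon))$ and $n=O(\epsilon^{-1/2}\ln(1/\epsilon))$, which gives the stated density. Translation symmetry is treated below. ∎

## Appendix E: Computing and Sharing the Weights

To compute $u_m$ in Theorem 1, we follow the cluster method of Patel and Regts [8]. Enumerate the connected sets $C$ of at most $m+1$ sites in order of size. For each one:

1. Compute the ground-state perturbation series to order $x^m$, keeping only the terms supported in $C$.
2. Obtain $F_C(\mathcal S;x)$ for all configurations of $C$ by a Walsh–Hadamard transform, and take its logarithm as a power series.
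3. Subtract the contributions already assigned to the proper connected subsets of $C$.

By the locality argument in Appendix B, the remainder is the contribution of the terms that cover exactly $C$. Substitute $x(w)$, truncate at order $w^m$, evaluate at $w_*$, and transform back to monomials. Equation (1) then supplies the weights.

Each set costs $4^m\mathrm{poly}(D,m)$ operations, and there are $O(N(eD)^m)$ sets. The total is at most $N\alpha^2\,\mathrm{poly}(D,\ln\alpha)$.

Finally, if $\mathcal H$ is translation invariant, so is $F$, by uniqueness, and so are all the truncations. Translated monomials then have the same coefficient $\theta$. For each orbit of monomials, use one filter on all $N$ translates, with $\theta$ divided by the size of the stabilizer. The visible biases are then uniform. Every orbit has a member containing the origin, so the counts in Appendix D also bound the number of filters. Both theorems thus hold for the translation-symmetric networks of Ref. [1].
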